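# Inequalities That Delimit Quantum Correlations Among Three Parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirel'son's inequality and its quadratic refinement bound the correlations between two separated systems, and for two systems the complete set of such bounds is known. We derive the complete set for three systems with two binary measurements each, sharp or unsharp (POVMs). The eight full correlation functions are quantum mechanical if and only if they obey one explicit family of vector inequalities or, equivalently, can be completed to a positive semidefinite $9\times9$ matrix. These conditions are strictly stronger than all two-party conditions together. They imply that the "almost quantum" relaxation produces no new correlation functions in this setting. We also show that the matrix condition is no longer sufficient for five or more systems.

## I. Introduction

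Quantum correlations exceed the limits set by Bell's inequality, but they have limits of their own, which follow from the commutativity of observables on different wings of an experiment. Cirel'son's bound [1] is the best-known example. Dieks [2] extended it, for ordinary and generalized observables, to a one-parameter family of inequalities whose envelope is Uffink's circle [3]. He showed that this circle is the strongest constraint on two particular combinations of the four correlation functions.

For two wings much more is known. The inequalities of Cirel'son, Landau and Masanes characterize all four correlation functions [4–7]. When single-wing averages are included, the extreme points have been found [8] and a membership criterion has been given [9]. In that larger setting no finite level of the semidefinite hierarchy of Navascués, Pironio and Acín (NPA) [10] is exact [11].

For three or more wings the closest result is due to Werner and Wolf [12]. They described the quantum region as the convex hull of a curved manifold, so that each quantum bound is a nonconvex maximum over angles. Uffink's multipartite inequalities [3] and the levels of the NPA hierarchy give necessary conditions. As far as we know, no exact counterpart of the Cirel'son–Landau–Masanes conditions has been obtained beyond two wings.

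In this paper we obtain it for three wings. We derive a family of inequalities that contains those of Dieks, and prove that every table of correlation functions obeying them occurs in quantum theory. We then discuss which kind of locality these inequalities express, and show where the method stops working. Throughout we consider full correlation functions, that is, averages of the product of the outcomes on all wings.

## II. Cirel'son's theorem and more wings

Consider $n$ wings. On wing $k$ there is a choice $s_k\in\{0,1\}$ between two measurements with outcomes $\pm1$. Each measurement is represented by the difference $A_k(s_k)$ of its two POVM elements, a Hermitian operator of norm at most $1$. Operators on different wings commute. The correlation functions are
$$
E(s)=\langle\psi|A_1(s_1)\cdots A_n(s_n)|\psi\rangle ,\qquad s\in\{0,1\}^n. \tag{1}
$$
Mixed states are included by purification. We write $Q_n$ for the set of all such tables $E$, with Hilbert spaces of any dimension.

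For two wings, with any number of settings, Cirel'son's theorem [1,4] says that a table is quantum mechanical exactly when its entries are inner products $a_{s_1}\cdot b_{s_2}$ of real vectors of length at most $1$.

For $n$ wings, equatorial spin measurements on the Greenberger–Horne–Zeilinger state give
$$
E(s)=\cos(\varphi_0+s\cdot\varphi),\qquad \varphi=(\varphi_1,\dots,\varphi_n), \tag{2}
$$
with arbitrary angles. Werner and Wolf [12] showed that $Q_n$ is the convex hull of these tables. Equivalently, $Q_n$ is compact and convex, and for all real coefficients $\beta(s)$,
$$
\max_{E\in Q_n}\sum_s\beta(s)E(s)=\max_\varphi|F(\varphi)|,\qquad F(\varphi)=\sum_s\beta(s)e^{is\cdot\varphi}. \tag{3}
$$
Their argument needs only commutativity. For sharp observables the Bell operator is a unitary times a polynomial in the commuting unitaries $A_k(0)A_k(1)$. The unsharp case reduces to the sharp one, as we recall next.

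## III. Generalized measurements

Call a real symmetric matrix $\Gamma$, indexed by $s,s'\in\{0,1\}^n$, *admissible* if it is positive semidefinite and
$$
\Gamma(s,s')=f(s-s'),\qquad f(0)=1,
$$
for some function $f$ on $\{-1,0,1\}^n$. Symmetry makes $f$ even. Let $R_n$ be the set of tables $E$ for which
$$
\begin{pmatrix}1&E^T\\ E&\Gamma\end{pmatrix}\ge0\quad\text{for some admissible }\Gamma . \tag{4}
$$
Equivalently, $E(s)=w\cdot v_s$ for real unit vectors $w,v_s$ such that $v_s\cdot v_{s'}$ depends only on $s-s'$. The set $R_n$ is compact and convex. The matrix in (4) is a small part of an NPA moment matrix [10].

Every quantum table satisfies (4). Suppose first that the observables are sharp, so that $A_k(s_k)^2=1$. Regard the Hilbert space as a real space with inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$, and put $w=\psi$ and $v_s=A_1(s_1)\cdots A_n(s_n)\psi$. To compute $v_s\cdot v_{s'}$, move the factors with $s_k=s'_k$ to the left in both products, where they cancel. This leaves
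$$
v_s\cdot v_{s'}=\mathrm{Re}\Big\langle\prod_{k:\,s_k\ne s'_k}A_k(s_k)\,\psi\;\Big|\prod_{k:\,s_k\ne s'_k}A_k(s'_k)\,\psi\Big\rangle . \tag{5}
$$
On the remaining wings the difference $s_k-s'_k$ fixes both settings. So (5) depends only on $s-s'$, as required.

For an unsharp observable the spectral theorem gives
$$
A=\tfrac12\int_{-1}^1\mathrm{sgn}(A-\tau)\,d\tau , \tag{6}
$$
with $\mathrm{sgn}(0)=1$. Each integrand is sharp and commutes with everything that commutes with $A$. Applying (6) independently to all $2n$ operators expresses $E$ as an average of tables with sharp observables. Hence $Q_n\subseteq R_n$.

Linear expressions are easily maximized over $R_n$, by taking $w$ parallel to $\sum_s\beta(s)v_s$:
$$
\max_{E\in R_n}\sum_s\beta(s)E(s)=\max_{\Gamma\ \rm admissible}\sqrt{\beta^T\Gamma\beta}. \tag{7}
$$
Among the admissible matrices are
$$
\Gamma_\varphi(s,s')=\cos\big((s-s')\cdot\varphi\big),
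$$
for which $\beta^T\Gamma_\varphi\beta=|F(\varphi)|^2$. Comparing (7) with (3), we see that $R_n=Q_n$ exactly when no admissible matrix does better than the matrices $\Gamma_\varphi$ on any $\beta$.

## IV. The strongest inequalities

Now let $n=3$. It is convenient to pass to the half-sums and half-differences $A_k^\pm=\frac12(A_k(0)\pm A_k(1))$. Writing $\langle+--\rangle$ for $\langle A_1^+A_2^-A_3^-\rangle$, and so on, put
$$
\begin{aligned}
x_0&=\langle+++\rangle,& x_1&=\langle+--\rangle,& x_2&=\langle-+-\rangle,& x_3&=\langle--+\rangle,\\
y_0&=\langle---\rangle,& y_1&=\langle-++\rangle,& y_2&=\langle+-+\rangle,& y_3&=\langle++-\rangle .
\end{aligned} \tag{8}
$$
These are the numbers $\frac18\sum_s(-1)^{s\cdot D}E(s)$, where $D\in\{0,1\}^3$ marks the wings with a minus sign. They determine $E$. Whenever the indices $i,j,l,m$ occur together below, they form a permutation of $0,1,2,3$.

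Our main result is the following.

*For any table $E$ of three-wing correlation functions, these statements are equivalent:*

*(a) $E\in Q_3$.*

*(b) $E$ satisfies the $9\times9$ matrix condition (4).*

*(c) For all unit vectors $g_0,\dots,g_3,h_0,\dots,h_3$ in $\mathbb R^4$ that satisfy the six conditions*
$$
g_i\cdot g_j=h_l\cdot h_m , \tag{9}
$$
*we have*
$$
\Big\|\sum_{i=0}^3x_ig_i\Big\|+\Big\|\sum_{i=0}^3y_ih_i\Big\|\le1 . \tag{10}
$$

For comparison, a local hidden-variables model exists exactly when $\sum_i|x_i|+\sum_i|y_i|\le1$ [12,13]. That is the condition obtained from (10) by letting the $g_i$ and $h_i$ be arbitrary signs. Quantum theory replaces the signs by vectors and ties them together through (9).

We have shown that (a) implies (b). In this section we prove that (b) and (c) are equivalent. The harder implication, from (b) to (a), is proved in Sec. V.

Let $v_s$ be vectors with an admissible Gram matrix $\Gamma$, and form $v^D=\frac18\sum_s(-1)^{s\cdot D}v_s$. Denote these eight vectors by $\mu_i$ and $\nu_i$, following the pattern of $x_i$ and $y_i$ in (8). Let $M$ be the Gram matrix of the $\mu_i$, and $N$ that of the $\nu_i$.

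For $\Gamma=\Gamma_\varphi$ we may take $v_s=e^{is\cdot\varphi}$ in the complex plane. Put $c_k=\cos(\varphi_k/2)$ and $d_k=\sin(\varphi_k/2)$. The $\mu_i$ then lie on one line and the $\nu_i$ on the perpendicular line, with coordinates
$$
\begin{aligned}
r&=(c_1c_2c_3,\;-c_1d_2d_3,\;-d_1c_2d_3,\;-d_1d_2c_3),\\
r'&=(-d_1d_2d_3,\;d_1c_2c_3,\;c_1d_2c_3,\;c_1c_2d_3).
\end{aligned} \tag{11}
$$
By inspection $r_ir_j=-r'_lr'_m$ and $|r|^2+|r'|^2=1$. So in this case every $\mu$ is orthogonal to every $\nu$, and
$$
M_{ij}=-N_{lm},\qquad \mathrm{Tr}\,M+\mathrm{Tr}\,N=f(0)=1. \tag{12}
$$
These relations are linear in $f$. The functions $\delta\mapsto\cos(\delta\cdot\varphi)$ span all even functions on $\{-1,0,1\}^3$, so the relations hold for every admissible $\Gamma$.

Conversely, the even functions form a space of dimension $14$, and so do the pairs of symmetric matrices with $M_{ij}=-N_{lm}$. The linear map $f\mapsto(M,N)$ is injective, hence bijective. Admissible matrices therefore correspond exactly to pairs $M,N\ge0$ obeying (12).

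Call two symmetric $4\times4$ matrices $G,H$ *matched* if $G_{ij}=H_{lm}$ and all eight diagonal entries have a common value $\lambda$. By (12) the off-diagonal terms cancel in the sum
$$
\mathrm{Tr}(GM)+\mathrm{Tr}(HN)=\lambda . \tag{13}
$$

Now assume (b), so that $x_i=w\cdot\mu_i$ and $y_i=w\cdot\nu_i$. Let $w_+$ and $w_-$ be the projections of $w$ on the spans of the $\mu_i$ and the $\nu_i$. The Gram matrices $G,H$ of the vectors in (9) are matched, with $\lambda=1$. For any unit vector $e$ we have
$$
e\cdot\sum_ix_ig_i=w_+\cdot\sum_i(e\cdot g_i)\mu_i\le\|w_+\|\sqrt{\mathrm{Tr}(GM)},
$$
because the matrix with entries $(e\cdot g_i)(e\cdot g_j)$ is at most $G$. The same bound holds with $y,h,w_-,H,N$. Since $\|w_+\|^2+\|w_-\|^2\le1$, the Cauchy–Schwarz inequality and (13) give (10).

For the converse, write a nonzero linear expression as $\sum_s\beta(s)E(s)=p\cdot x+q\cdot y$, with $p,q\in\mathbb R^4$. By (7) its maximum over $R_3$ is $\sqrt\lambda$, where
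$$
\lambda=\max\{\,p^TMp+q^TNq:\ M,N\ge0\text{ obey (12)}\,\}>0. \tag{14}
$$
This semidefinite program is bounded, and it is strictly feasible at $M=N=\frac18\mathbb 1$. Its dual optimum is therefore attained and equals $\lambda$ [14]. Explicitly, there are matched matrices $G,H$ with diagonal entries $\lambda$ such that
$$
G\ge pp^T,\qquad H\ge qq^T . \tag{15}
$$
Then $G/\lambda$ and $H/\lambda$ are Gram matrices of unit vectors obeying (9). If $E$ satisfies (c), it follows that
$$
p\cdot x+q\cdot y\le\sqrt{x^TGx}+\sqrt{y^THy}\le\sqrt\lambda .
$$
Thus $E$ obeys every linear inequality that holds on $R_3$, and so $E\in R_3$.

The two-wing inequalities are special cases of (10). Let both observables on the third wing equal the identity. Only $x_0,x_3,y_1,y_2$ survive, and (9) requires $g_0\cdot g_3=h_1\cdot h_2=\cos2\phi$. Every $\phi$ is allowed, since the other four vectors can be chosen orthogonal to the rest. Put
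$$
X=E(01)+E(10),\quad Y=E(00)-E(11),\quad Z=E(00)+E(11),\quad W=E(01)-E(10).
$$
Then (10) becomes
$$
\sqrt{X^2\sin^2\phi+Z^2\cos^2\phi}+\sqrt{Y^2\cos^2\phi+W^2\sin^2\phi}\le2 . \tag{16}
$$
This family is a form of the Cirel'son–Landau–Masanes conditions. Dropping $Z$ and $W$ gives Dieks's family $|X\sin\phi+Y\cos\phi|\le2$, and with it $X^2+Y^2\le4$.

## V. Completeness

It remains to prove that $R_3=Q_3$. By Sec. III we must show that the number $\lambda$ in (14) satisfies
$$
\lambda=\max_\varphi|F(\varphi)|^2 . \tag{17}
$$
This would be immediate if every admissible matrix were a mixture of matrices $\Gamma_\varphi$, but that is false. Take all entries of $M$ equal to $1/16$, and $N=\frac14\mathbb 1-M$. This pair is admissible. In a mixture, every vector $r$ would have to be proportional to $(1,1,1,1)$, and at least one would be nonzero. But (11) gives $r_0r_1r_2r_3\le0$.

We show instead that such matrices are never needed to attain the maximum. There are three steps.

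### A. Matched matrices of low rank

*Let $G,H$ be matched, with unit diagonal, and suppose that $H_{ij}=\cos(\theta_i-\theta_j)$ for four angles $\theta_i$. If $G\ge0$, then $G$ has rank at most two and*
$$
P\equiv\sin\alpha_1\sin\alpha_2\sin\alpha_3=0, \tag{18}
$$
*where $\alpha_k=\frac12(\theta_0+\theta_1+\theta_2+\theta_3)-\theta_0-\theta_k$.*

Let $\Delta_m$ be the principal $3\times3$ minor of $G$ that omits the index $m$. Its off-diagonal entries are the cosines of the three angles $\theta_l-\theta_m$ with $l\ne m$. We use the identity
$$
\det\begin{pmatrix}1&\cos a&\cos b\\ \cos a&1&\cos c\\ \cos b&\cos c&1\end{pmatrix}
=4\sin\tfrac{a+b+c}2\,\sin\tfrac{-a+b+c}2\,\sin\tfrac{a-b+c}2\,\sin\tfrac{a+b-c}2 .
$$
It gives
$$
\begin{aligned}
\Delta_0&=4P\sin(\alpha_1+\alpha_2+\alpha_3),&\Delta_1&=4P\sin(\alpha_1-\alpha_2-\alpha_3),\\
\Delta_2&=4P\sin(-\alpha_1+\alpha_2-\alpha_3),&\Delta_3&=4P\sin(-\alpha_1-\alpha_2+\alpha_3).
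\end{aligned}
$$
The first two sines add up to $2\sin\alpha_1\cos(\alpha_2+\alpha_3)$, and the last two to $-2\sin\alpha_1\cos(\alpha_2-\alpha_3)$. The sum of all four is $-4P$. Hence
$$
\Delta_0+\Delta_1+\Delta_2+\Delta_3=-16P^2 . \tag{19}
$$
If $G\ge0$, each minor is nonnegative. So $P$ and all four minors vanish, and $G$ has rank at most two.

### B. The rank of an optimal solution

*For a dense set of pairs $(p,q)$, every optimal solution of (14) has $\mathrm{rank}\,M\le2$ and $\mathrm{rank}\,N\le2$.*

Take $G,H$ as in (15), and call $(p,q)$ exceptional if $G-pp^T$ or $H-qq^T$ has rank at most one for some such choice.

Suppose that $H-qq^T=uu^T$. Since $q_i^2+u_i^2=\lambda$, we can write $q_i=\sqrt\lambda\cos\theta_i$ and $u_i=\sqrt\lambda\sin\theta_i$. Step A then applies to $G/\lambda$ and $H/\lambda$. It confines the four angles to the three-dimensional set (18). The matrix $G$ is determined by $\lambda$ and these angles, and has rank at most two. Because $G\ge pp^T$, the vector $p$ lies in the range of $G$.

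These pairs $(p,q)$ thus lie in a semialgebraic set of dimension at most $1+3+2=6$. The same holds with the roles of $G$ and $H$ exchanged. The non-exceptional pairs are therefore dense in $\mathbb R^8$.

For an optimal solution, (13) and (14) give
$$
\mathrm{Tr}\big[(G-pp^T)M\big]+\mathrm{Tr}\big[(H-qq^T)N\big]=0 .
$$
All four matrices here are positive semidefinite. So the range of $M$ lies in the kernel of $G-pp^T$, and the range of $N$ in the kernel of $H-qq^T$. For a non-exceptional pair both kernels have dimension at most two.

### C. Admissible matrices of low rank

*If $\Gamma$ is admissible and $M,N$ both have rank at most two, then $\Gamma$ is a mixture of matrices $\Gamma_\varphi$.*

We build commuting operators out of $\Gamma$, an idea familiar from flat extensions of moment matrices [15]. Let $e_k$ be the $k$th unit vector, and write $\bar s=(1,1,1)-s$.

Realize the $\mu_i$ in the first summand of $\mathbb R^4=\mathbb R^2\oplus\mathbb R^2$ and the $\nu_i$ in the second. Then $v_s=\sum_D(-1)^{s\cdot D}v^D$. The operator $J=\mathrm{diag}(1,1,-1,-1)$ has determinant $1$ and satisfies $Jv_s=v_{\bar s}$.

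For each $k$, consider the four vectors $v_s$ with $s_k=0$. Flipping the other two bits changes the sign of every difference $s-s'$. Since $f$ is even, it defines an orthogonal involution of the span of these four vectors. Extend it to an orthogonal involution $J_k$ of $\mathbb R^4$ with $\det J_k=1$. This is always possible:

- If the four vectors form a basis, they are exchanged in two pairs, and the determinant is $1$.
- Otherwise we can adjust the sign of the determinant on the orthogonal complement of their span.

The orthogonal operators $U_k=JJ_k$ then satisfy
$$
U_kv_s=v_{s+e_k}\qquad\text{whenever }s_k=0. \tag{20}
$$

Suppose first that $|f(e_k)|<1$ for all $k$. The operator $S=J_1JJ_2$ acts as follows:
$$
v_{000}\mapsto v_{101}\mapsto v_{010}\mapsto v_{001},\qquad
v_{001}\mapsto v_{100}\mapsto v_{011}\mapsto v_{000}.
$$
The vectors $v_{000}$ and $v_{001}$ are linearly independent, so $S$ is a reflection on the plane that they span. Since $\det S=1$, its restriction to the orthogonal plane has determinant $-1$, and is also a reflection. Hence $S=S^{-1}$, and
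$$
U_1U_2=JS=JS^{-1}=U_2U_1 .
$$
The other two pairs commute for the same reason. By (20),
$$
f(\delta)=v_{000}\cdot U_1^{\delta_1}U_2^{\delta_2}U_3^{\delta_3}v_{000}.
$$
Diagonalizing the $U_k$ simultaneously over the complex numbers expresses $f(\delta)$ as an average of functions $e^{i\delta\cdot\varphi}$. Taking real parts gives the required mixture.

In the remaining case we may assume that $f(e_3)=\pm1$. Then $v_{s+e_3}=f(e_3)v_s$ whenever $s_3=0$, so
$$
f(\delta)=f(\delta_1,\delta_2,0)\cos(\delta_3\varphi_3),\qquad\varphi_3\in\{0,\pi\}.
$$
It suffices to decompose the first factor, and we may take $\varphi_3=0$. This two-variable problem is known to be solvable (see Lemma 3.2 of [16] and the references there), and the argument is short.

Only $\mu_0,\mu_3,\nu_1,\nu_2$ can be nonzero. So $M$ and $N$ reduce to $2\times2$ blocks with opposite off-diagonal entries. By (11), the four choices $\varphi_1,\varphi_2\in\{0,\pi\}$ each give a pair of blocks with one diagonal entry equal to $1$ and all other entries zero. If the off-diagonal entries vanish, these four choices suffice.

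Otherwise subtract nonnegative multiples of them until both blocks are singular. What remains has the form $rr^T,\ r'r'^T$, with $r_0r_3=-r'_1r'_2$. This relation says that the matrix on the left below has rank one, so that
$$
\begin{pmatrix}r_0&r'_2\\ r'_1&-r_3\end{pmatrix}\ \propto\ \begin{pmatrix}c_1c_2&c_1d_2\\ d_1c_2&d_1d_2\end{pmatrix}
$$
for suitable $\varphi_1,\varphi_2$. By (11) the remainder is a positive multiple of $\Gamma_\varphi$. The weights add up to $f(0)=1$, which completes step C.

We can now prove (17). For a dense set of coefficients $\beta$, steps B and C show that an optimal $\Gamma$ is a mixture of matrices $\Gamma_\varphi$. Then $\lambda=\beta^T\Gamma\beta$ is an average of values $|F(\varphi)|^2$, so $\lambda\le\max|F|^2$. The opposite inequality always holds. Both sides of (17) are continuous in $\beta$, so (17) holds for all $\beta$.

The compact convex sets $R_3$ and $Q_3$ therefore obey the same linear inequalities and are equal. This proves the main result. In particular, the quantum bound of any three-wing correlation inequality is $\sqrt\lambda$, with $\lambda$ given by the small semidefinite program (14).

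## VI. Locality

Dieks [2] traces the two-wing inequalities to the no-signaling requirement, which yields commutativity in the POVM framework through a theorem of Busch and Singh [17]. Our result shows that (10) exhausts the consequences of commutativity for the full correlation functions of three wings.

These consequences go beyond what follows from dividing the three wings into two groups. Consider the symmetric table
$$
E(s)=1,\ 0,\ \tfrac35,\ \tfrac45\qquad\text{for }s_1+s_2+s_3=0,\ 1,\ 2,\ 3. \tag{21}
$$
Treat any two wings as one party with four settings. The resulting $2\times4$ table has columns $(1,0)$, $(0,\frac35)$, $(0,\frac35)$ and $(\frac35,\frac45)$, all of length at most $1$. Taking $a_0,a_1$ orthonormal in Cirel'son's theorem shows that it is quantum mechanical. So (21) passes every two-party test, for each of the three divisions.

Nevertheless it violates (4). The value $E(000)=1$ forces $w=v_{000}$, so that $f(s)=E(s)$ for $s\in\{0,1\}^3$. The vectors $v_{000}-v_{111}$ and $v_{100}-v_{110}$ would then have squared lengths $2/5$ and $2$, and inner product $-6/5$. This contradicts the Cauchy–Schwarz inequality.

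On the other hand, (10) requires much less than full commutativity. In the "almost quantum" models of Navascués, Guryanova, Hoban and Acín [18], measurements are projective but need not commute across wings. It is only required that a product of projectors, one from each wing, act on $\psi$ in a way that is independent of their order. That is all we used to derive (5). Consequently, *every almost quantum table of three-wing full correlation functions, with two binary measurements per wing, is quantum mechanical.*

This conclusion depends on the restriction to full correlation functions. When averages over fewer wings are included, almost quantum models exceed quantum theory already for two wings [18]. For three wings, Vallins, Sainz and Liang [19] found numerically that they do so even on two facet Bell inequalities.

## VII. A counterexample with five wings

Condition (4) makes sense for every $n$, and one might expect it to be sufficient in general. It is not. Our counterexample uses the stabilizer group of the five-qubit code [20], in a rotated basis.

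Identify vectors indexed by $\{0,1\}^5$ with five-qubit vectors. Let $K_1,\dots,K_5$ be the cyclic shifts of
$$
\sigma_y\otimes\sigma_x\otimes\sigma_x\otimes\sigma_y\otimes\mathbb 1 .
$$
These are commuting real symmetric matrices, each with square $\mathbb 1$, and their product is $\mathbb 1$. They generate a group of sixteen elements: the identity, the five $K_k$, and the ten products of two different $K_k$. Each of those ten products contains a factor $\sigma_z$.

The average $\Pi$ of the sixteen elements is a real projector of rank two. It commutes with $\sigma_x^{\otimes5}$, and $\mathrm{Tr}(\Pi\sigma_x^{\otimes5})=0$. Its range therefore has a real orthonormal basis $\beta_+,\beta_-$ of eigenvectors of $\sigma_x^{\otimes5}$, with eigenvalues $+1$ and $-1$. Every admissible $\Gamma$ also commutes with $\sigma_x^{\otimes5}$, since $f$ is even. For $\beta=\beta_++\beta_-$ the cross terms thus vanish, and
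$$
\beta^T\Gamma\beta=\mathrm{Tr}(\Pi\Gamma). \tag{22}
$$

The matrix $\Gamma_\varphi$ is the real part of $\bigotimes_k(\mathbb 1+\cos\varphi_k\,\sigma_x+\sin\varphi_k\,\sigma_y)$. The terms of $\Pi$ that contain $\sigma_z$ do not contribute to (22), and so
$$
|F(\varphi)|^2=2\Big(1+\sum_{k=1}^5T_k\Big),\qquad T_k=\sin\varphi_k\cos\varphi_{k+1}\cos\varphi_{k+2}\sin\varphi_{k+3},
$$
with indices modulo $5$. Put $u_k=\sin^2\varphi_k$. The inequality between the geometric and arithmetic means bounds $2T_k$ by each of
$$
u_k(1-u_{k+1})+u_{k+3}(1-u_{k+2}),\qquad u_k(1-u_{k+2})+u_{k+3}(1-u_{k+1}).
$$
Averaging these bounds and summing over $k$ gives
$$
\sum_kT_k\le\tfrac14\sum_{j\ne k}u_j(1-u_k)\le\tfrac32 .
$$
The last step holds because the double sum is affine in each $u_k$. It is thus largest when every $u_k$ is $0$ or $1$, and then it is at most $2\cdot3$. By (3), the quantum bound for $\beta$ is at most $\sqrt5$.

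Now take
$$
\Gamma=\mathbb 1+\tfrac13\sum_kK_k .
$$
The entries of $\mathbb 1$, $\sigma_x$ and $\sigma_y$ depend only on the difference of their indices, so the same is true of $\Gamma$. Its diagonal entries equal $1$. In any joint eigenvector at most four of the $K_k$ have eigenvalue $-1$, because their product is $\mathbb 1$. Hence $\sum_kK_k\ge-3$, and $\Gamma$ is admissible. But (22) gives
$$
\beta^T\Gamma\beta=2\big(1+\tfrac53\big)=\tfrac{16}3>5 .
$$
By (7), $R_5$ is strictly larger than $Q_5$. The same holds for all $n>5$: extend $f$ so that it does not depend on the extra wings, and let $\beta$ vanish unless their settings are $0$.

Summing up, Cirel'son's vector description of quantum correlations extends exactly from two wings to three, for sharp and unsharp measurements alike, and (10) is the complete set of resulting inequalities. For five or more wings the same description admits correlations that quantum theory does not. We have not been able to decide the case of four wings.
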